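\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\VM}{\mathrm{VM}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\GAP}{\mathsf{gap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\min}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1} \ }

\title{A Short Proof of Optimal Mixing for the\\ Swendsen-Wang Dynamics on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda proved that, for the ferromagnetic Potts model on the complete $d$-ary tree, Variance Mixing gives the Swendsen-Wang dynamics a constant relaxation time and Entropy Mixing gives it $O(\log n)$ mixing time. We prove both theorems by one short argument, under slightly weaker quantitative hypotheses. The main observation is that when the edges around a block are closed, a Swendsen-Wang step ignores the spins in the block. No auxiliary Markov chain is used, and the only outside tools in the argument are the inequalities of Jensen, Minkowski and Pinsker.
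\end{abstract}

\section{Introduction}

The ferromagnetic Potts model is a basic test case for the principle that decay of correlations leads to fast sampling. On a graph $G=(V,E)$, with $q\ge2$ spins and inverse temperature $\beta>0$, its \emph{Gibbs distribution} on $[q]^V$ is
\[
\mu(\sigma)\propto e^{-\beta|E\setminus M(\sigma)|},
\]
where $M(\sigma)$ is the set of edges whose endpoints agree in $\sigma$. A \emph{boundary condition} fixes the spins of some vertices. The \emph{Swendsen-Wang (SW) dynamics}~\cite{SW,ES} samples from $\mu$ by repeating two global moves:
\begin{enumerate}
\item Open each edge of $M(\sigma)$ independently with probability $p=1-e^{-\beta}$. Call the set of open edges $A$; all other edges are closed.
\item Give every component of $(V,A)$ that contains no boundary vertex an independent uniform spin. The other components are unchanged.
\end{enumerate}

On trees, Martinelli, Sinclair and Weitz~\cite{MSW04,MSW07} measured decay of correlations by the conditions \emph{Variance Mixing} $\VM(\ell,\eps)$ and \emph{Entropy Mixing} $\EM(\ell,\eps)$. These say that projecting a function of the spins at least $\ell$ levels below a vertex onto the spin of that vertex multiplies its variance, or entropy, by at most $\eps$ (Definition~\ref{def:mix}). They verified the conditions in several regimes and deduced optimal bounds for the single-site Glauber dynamics. Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV} showed that the same conditions give optimal bounds for the SW dynamics. We reprove their two main results, Theorems~1 and~2 of~\cite{BCSV}.

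Fix $q\ge2$, $d\ge2$, $\beta>0$ and an integer $\ell\ge1$. Let $\pmin=(q-1+e^{\beta(d+1)})^{-1}$, the least conditional probability of a spin at a vertex of degree at most $d+1$ given its neighbors.

\begin{theorem}\label{thm:var}
Fix $\eps<1/(\ell+1)$. On the $n$-vertex complete $d$-ary tree, under any boundary condition for which $\VM(\ell,\eps)$ holds, the SW dynamics has relaxation time $\Theta(1)$.
\end{theorem}

\begin{theorem}\label{thm:ent}
Fix $\eps<1/\big((\ell+1)(1+2/\sqrt{\pmin})\big)$. On the $n$-vertex complete $d$-ary tree, under any boundary condition for which $\EM(\ell,\eps)$ holds, the SW dynamics has mixing time $O(\log n)$.
\end{theorem}

The two statements in~\cite{BCSV} leave the bound on $\eps$ implicit. The proofs there need $\eps<1/(2(\ell+1))$ for variance and $\eps<\pmin^2/(\ell+1)^2$ for entropy. Both ranges lie inside ours, since $\pmin\le1/2$. The theorems cannot be read as allowing every $\eps<1$:

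\begin{proposition}\label{prop:slow}
The conditions $\VM(1,1-\pmin)$ and $\EM(1,1-\pmin)$ always hold. For $q=2$, $d=4$ and $\beta>\log3$, there is a boundary condition under which the relaxation and mixing times of the SW dynamics are $n^{\Omega(1)}$.
\end{proposition}

The proof in~\cite{BCSV} passes through a parallel form of VM, a tiled block dynamics and a block version of the SW dynamics. For entropy it also uses a two-block estimate from~\cite{MSW04}, a tensorization lemma of Caputo and Parisi~\cite{CP}, and the theorem of~\cite{BCPSV} that even-odd factorization implies fast mixing of the SW dynamics.

Recently, Blanca, Gheissari, Park and Zhang~\cite{BGPZ} compared the SW and Glauber dynamics on all bounded-degree graphs, for both spectral gaps and modified log-Sobolev constants. They note that this recovers bounds from~\cite{BCSV} when combined with known results for the Glauber dynamics. On trees those results come from~\cite{MSW04}, through the two-block estimate and a reduction from blocks to single sites. Our proof needs none of these ingredients and never passes through the Glauber dynamics. It also yields a general comparison (Remark~\ref{rem:general}), for which we claim no priority. Our account of~\cite{BGPZ} is based on its introduction, and we have not compared the two proofs of the comparison.

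\head{Our techniques.}
Let $P$ be the SW transition matrix. We study the \emph{output} $Pf$ of one step. If we condition on the edges touching a block being closed, then $Pf$ becomes a function that ignores the spins in that block. This event has constant probability. Since the edges are independent given the spins, the squared errors caused by these conditionings, summed over all blocks, are at most a constant times the variance or entropy lost in the step. On the other hand, spatial mixing says that a function which nearly ignores every block is nearly constant. So what remains after a step is at most a constant times what was lost. We measure errors in $L^2$ distance for variance and in Hellinger distance for entropy. The two-block estimate is then replaced by a triangle inequality, and the two cases have the same proof.

Several ingredients are borrowed. The quantities $a_v$ in Section~\ref{sec:tree}, and the summation that absorbs them, come from~\cite{MSW04}. Paying a constant to isolate a vertex is familiar from~\cite{Ullrich,BCSV19}. Applying a local inequality to the output of a global step is the idea of the detectability lemma~\cite{AAV}, and of Blanca and Rafid's analysis of systematic scan~\cite{BR}. Inequality~\eqref{eq:shearer} is a form of Shearer's inequality~\cite{CGFS}. Everything we use from these sources is proved below.

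\head{Paper organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} derives Theorems~\ref{thm:var} and~\ref{thm:ent} from two lemmas and proves the one about trees. Section~\ref{sec:sw} proves the one about the SW dynamics. Section~\ref{sec:slow}, which is not needed for the theorems, proves Proposition~\ref{prop:slow}.

\section{Preliminaries}\label{sec:prelim}

\head{The Potts model on the $d$-ary tree.}
Let $T$ be the complete $d$-ary tree with $n$ vertices. Each leaf has $d$ further children, which form the boundary $\partial T$ and carry fixed spins. (For the free boundary condition, omit them.) We regard $\mu$ as a distribution on $[q]^T$. We write $T_v$ for the subtree of $T$ rooted at $v$, $T_v^-=T_v\setminus\{v\}$, and $B(v,\ell)$ for the set of vertices of $T_v$ at distance less than $\ell$ from $v$.

For $S\subseteq T$, let $\mu_S^\eta$ be $\mu$ conditioned to agree with $\eta$ outside $S$, and let $\E_S$ be conditional expectation given the spins outside $S$. A function \emph{ignores} $S$ if it does not depend on the spins in $S$. We have $\E_S\E_{S'}=\E_{S'}\E_S=\E_{S\cup S'}$ in two situations: when $S\subseteq S'$, and, by the Markov property, when $S$ and $S'$ are disjoint and not adjacent.

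\head{The joint measure.}
On any graph, draw $\sigma\sim\mu$ and then draw $A$ by the first SW move. The pair has the Edwards-Sokal law~\cite{ES}
\[
\nu(\sigma,A)\propto p^{|A|}(1-p)^{|E\setminus A|}\,\mathbf 1\{A\subseteq M(\sigma)\}.
\]
Given $A$, the spins are uniform among the compatible configurations, so the second move samples from $\nu(\cdot\mid A)$. Thus
\begin{equation}\label{eq:P}
Pf=\E[F\mid\sigma],\qquad\text{where }F=\E[f(\sigma)\mid A].
\end{equation}
In particular, $P$ is self-adjoint and positive semidefinite in $L^2(\mu)$.

\head{Mixing and relaxation times.}
The \emph{relaxation time} is $1/\GAP(P)$, where $\GAP(P)=1-\lambda_2$ and $\lambda_2\ge0$ is the second largest eigenvalue of $P$. The \emph{mixing time} is the least $t$ such that $\|P^t(\sigma,\cdot)-\mu\|_{\textsc{tv}}\le1/4$ for all $\sigma$.

\head{Analytic tools.}
We treat variance and entropy together. Fix one row of the following table.
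\[
\begin{array}{l|cccc}
 & \phi(x) & b(x,y) & r(x) & \kappa\\ \hline
\text{variance} & x^2 & (x-y)^2 & x & 1\\
\text{entropy} & x\log x & x\log(x/y)-x+y & \sqrt x & 1+2/\sqrt{\pmin}
\end{array}
\]
For positive functions $f,g$ on a finite probability space, put
\[
H(f)=\E\,\phi(f)-\phi(\E f),\qquad D(f,g)=\E\,b(f,g),\qquad \rho(f,g)=\|r(f)-r(g)\|_2 .
\]
So $H$ is $\Var$ or $\Ent$, and $\rho$ satisfies the triangle inequality. The following facts are standard.

\begin{lemma}\label{lem:tools}
Let $K$ be a conditional expectation and let $f,g>0$.
\begin{enumerate}
\item[(a)] $H(f)-H(Kf)=D(f,Kf)\ge0$.
\item[(b)] $D(Kf,Kg)\le D(f,g)$ and $\rho(Kf,Kg)\le\rho(f,g)$.
\item[(c)] $\rho(f,g)^2\le D(f,g)$. If $f\le g/\pmin$, then also $D(f,g)\le\kappa\,\rho(f,g)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $b(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y)\ge0$ and $\E[\phi'(Kf)(f-Kf)]=0$. Part (b) is Jensen's inequality, since $b(x,y)$ and $(r(x)-r(y))^2$ are jointly convex. Part (c) is an identity for variance. For entropy, put $s=\sqrt{x/y}$. Then $b(x,y)/y=2s^2\log s-s^2+1$, which lies between $(s-1)^2$ and $(1+2s)(s-1)^2$ because $1-1/s\le\log s\le s-1$.
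\end{proof}

\section{Spatial mixing implies fast mixing: Proof of Theorems~\ref{thm:var} and~\ref{thm:ent}}\label{sec:main}

We first recall the hypotheses.

\begin{definition}[Variance and Entropy Mixing~\cite{MSW04}]\label{def:mix}
The condition $\VM(\ell,\eps)$ holds if, for all $v\in T$, all $\eta$, and all $g$ that ignore $B(v,\ell)$,
\[
\Var_{\mu_{T_v}^\eta}(\E_{T_v^-}g)\le\eps\,\Var_{\mu_{T_v}^\eta}(g).
\]
The condition $\EM(\ell,\eps)$ is the same with $\Ent$ in place of $\Var$ and with $g\ge0$.
\end{definition}

Averaging over $\eta\sim\mu$, the hypothesis of either theorem gives
\begin{equation}\label{eq:mix}
H(\E_{T_v^-}g)-H(\E_{T_v}g)\le\eps\,\big(H(g)-H(\E_{T_v}g)\big)
\qquad\text{for all $g>0$ that ignore $B(v,\ell)$,}
\end{equation}
with $\theta:=\kappa(\ell+1)\eps<1$. The first lemma says that a function which nearly ignores every block is nearly constant.

\begin{lemma}\label{lem:tree}
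Suppose that \eqref{eq:mix} holds for all $v\in T$ and that $\theta<1$. Let $g>0$, and for each $v$ let $g^v>0$ be any function that ignores $B(v,\ell)$. Then
\[
H(g)\le\frac{4\kappa}{(1-\sqrt\theta)^2}\sum_{v\in T}\rho(g,g^v)^2 .
\]
\end{lemma}

The second says that the output of an SW step nearly ignores every block. It needs no mixing hypothesis. An edge \emph{touches} a block if it has an endpoint in it.

\begin{lemma}\label{lem:sw}
On any graph with any boundary condition, let $B_1,\dots,B_m$ be sets of non-boundary vertices. Suppose that each $B_i$ is touched by at most $s$ edges and each edge touches at most $k$ of the $B_i$. Then for every $f>0$ there are functions $g^i>0$, with $g^i$ ignoring $B_i$, such that
\[
\sum_{i=1}^m\rho(Pf,g^i)^2\le k\,e^{\beta s}\,\big(H(f)-H(Pf)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:var} and~\ref{thm:ent}]
An edge touches $B(v,\ell)$ only if its lower endpoint is between $0$ and $\ell$ levels below $v$. So Lemma~\ref{lem:sw} applies to these blocks with $k=\ell+1$ and $s=2d^\ell$. Lemma~\ref{lem:tree} with $g=Pf$ then gives $H(Pf)\le C\,(H(f)-H(Pf))$, that is,
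\begin{equation}\label{eq:contract}
H(Pf)\le\Big(1-\frac1{C+1}\Big)H(f),\qquad\text{where }C=\frac{4\kappa(\ell+1)e^{2\beta d^\ell}}{(1-\sqrt\theta)^2}.
\end{equation}

For variance, \eqref{eq:contract} extends to all real $f$ by adding a constant. Applied to an eigenfunction, it gives $\lambda_2^2\le1-1/(C+1)$. Hence the relaxation time lies between $1$ and $2(C+1)$.

For entropy, \eqref{eq:contract} extends to $f\ge0$ by continuity. Take $f=\mathbf 1_\sigma/\mu(\sigma)$. By reversibility, $P^tf$ is the density of $P^t(\sigma,\cdot)$ with respect to $\mu$. Since $\mu(\sigma)\ge\pmin^n$, Pinsker's inequality gives
\[
2\,\|P^t(\sigma,\cdot)-\mu\|_{\textsc{tv}}^2\le\Ent(P^tf)\le e^{-t/(C+1)}\,n\log(1/\pmin).
\]
Hence the mixing time is at most $\lceil(C+1)\log(8n\log(1/\pmin))\rceil$.
\end{proof}

\subsection{From blocks to the whole tree: Proof of Lemma~\ref{lem:tree}}\label{sec:tree}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
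Let $a_v=D(\E_{T_v^-}g,\E_{T_v}g)$. We claim that if $U\subseteq U'\subseteq T$ are both closed under taking descendants, then
\begin{equation}\label{eq:grow}
H(\E_Ug)-H(\E_{U'}g)\le\sum_{u\in U'\setminus U}a_u .
\end{equation}
By adding vertices deepest first, we may assume that $U'\setminus U=\{u\}$. The parent of $u$ is not in $U$, so $R=U\setminus T_u$ is not adjacent to $T_u$. By Lemma~\ref{lem:tools}(a) and~(b), the left side of~\eqref{eq:grow} equals $D(\E_R\E_{T_u^-}g,\E_R\E_{T_u}g)\le a_u$. This proves the claim. In particular, $H(g)\le a:=\sum_{v\in T}a_v$.

Now fix $v$, write $B=B(v,\ell)$, and consider the three functions
\[
X=\E_{T_v^-}g,\qquad Y=\E_{T_v^-}\E_Bg,\qquad Z=\E_{T_v}g .
\]
The function $Z$ is the average of $X$ over the spin at $v$, with weights at least $\pmin$. So $X\le Z/\pmin$, and Lemma~\ref{lem:tools}(c) gives
\begin{equation}\label{eq:triangle}
\sqrt{a_v}\le\sqrt\kappa\,\rho(X,Z)\le\sqrt\kappa\,\big(\rho(X,Y)+\rho(Y,Z)\big).
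\end{equation}
For the first term, we use Lemma~\ref{lem:tools}(b) twice and $g^v=\E_Bg^v$:
\[
\rho(X,Y)\le\rho(g,\E_Bg)\le\rho(g,g^v)+\rho(\E_Bg^v,\E_Bg)\le2\rho(g,g^v).
\]
For the second, let $W=T_v\setminus B(v,\ell+1)$, which is not adjacent to $B$. The function $\tilde g=\E_B\E_Wg=\E_W\E_Bg$ ignores $B$, and it satisfies $\E_{T_v^-}\tilde g=Y$ and $\E_{T_v}\tilde g=Z$. Apply, in order, Lemma~\ref{lem:tools}(c) and~(a), the hypothesis~\eqref{eq:mix} for $\tilde g$, the bound $H(\tilde g)\le H(\E_Wg)$, and~\eqref{eq:grow}:
\begin{align*}
\rho(Y,Z)^2\le H(Y)-H(Z)&\le\eps\,\big(H(\tilde g)-H(Z)\big)\\
&\le\eps\,\big(H(\E_Wg)-H(\E_{T_v}g)\big)\le\eps\sum_{u\in B(v,\ell+1)}a_u .
\end{align*}
Each $u$ lies in $B(v,\ell+1)$ for at most $\ell+1$ vertices $v$. Taking the Euclidean norm of~\eqref{eq:triangle} over $v$, we obtain by Minkowski's inequality
\[
\sqrt a\le2\sqrt\kappa\,\Big(\sum_{v\in T}\rho(g,g^v)^2\Big)^{1/2}+\sqrt{\theta a}.
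\]
Solving for $a$ proves the lemma.
\end{proof}

\section{One step of the SW dynamics: Proof of Lemma~\ref{lem:sw}}\label{sec:sw}

We work under the joint measure $\nu$. For functions of $\sigma$ alone, $H$ and $\rho$ are the same as under $\mu$.

\begin{proof}[Proof of Lemma~\ref{lem:sw}]
Let $F=\E[f\mid A]$, and for $S\subseteq E$ let $F_S=\E[F\mid\sigma,A\cap S]$. Then $F_E=F$, and $F_\emptyset=Pf$ by~\eqref{eq:P}. Let $S_i$ be the set of edges touching $B_i$, and define
\[
g^i(\sigma)=\E[F\mid\sigma,\ A\cap S_i=\emptyset].
\]
Under this conditioning, $A$ is a percolation on $M(\sigma)\setminus S_i$, a set that does not depend on the spins in $B_i$. Since $F$ is a function of $A$ alone, $g^i$ ignores $B_i$.

Given any $\sigma$, the event $A\cap S_i=\emptyset$ has probability at least $(1-p)^s=e^{-\beta s}$, and on this event $F_{S_i}=g^i$. With Lemma~\ref{lem:tools}(c) and~(a), this gives
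\begin{equation}\label{eq:close}
e^{-\beta s}\rho(g^i,Pf)^2\le\rho(F_{S_i},F_\emptyset)^2\le H(F_{S_i})-H(F_\emptyset).
\end{equation}

It remains to sum over $i$. Order the edges, let $[e]$ and $[e)$ be the sets of edges $\le e$ and $<e$, and put $\delta_e=D(F_{[e]},F_{[e)})$. The edges are independent given $\sigma$, so $\E[F_{S'}\mid\sigma,A\cap S]=F_{S\cap S'}$ for all $S,S'\subseteq E$. Telescoping by Lemma~\ref{lem:tools}(a) and then applying Lemma~\ref{lem:tools}(b), we get
\begin{equation}\label{eq:shearer}
H(F_S)-H(F_\emptyset)=\sum_{e\in S}D(F_{S\cap[e]},F_{S\cap[e)})\le\sum_{e\in S}\delta_e ,
\end{equation}
with equality when $S=E$. Each edge lies in at most $k$ of the sets $S_i$. So the right sides of~\eqref{eq:close} sum to at most
\[
k\sum_{e\in E}\delta_e=k\,\big(H(F)-H(Pf)\big)\le k\,\big(H(f)-H(Pf)\big).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:general}
On a graph with $n$ free vertices and maximum degree $\Delta$, take the blocks to be single vertices. A conditional variance is at most the mean squared distance to any constant, so Lemma~\ref{lem:sw} gives
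\[
\sum_v\E\big[\Var\big(r(Pf)\mid\sigma_{V\setminus\{v\}}\big)\big]\le2e^{\beta\Delta}\big(H(f)-H(Pf)\big).
\]
The left side is $n$ times the Glauber Dirichlet form of $r(Pf)$. Thus a Glauber spectral gap, or log-Sobolev constant, of order $1/n$ implies that each SW step contracts variance, or entropy, by a constant factor. Comparisons of this kind were obtained in~\cite{BGPZ}.
\end{remark}

\section{Slow mixing for large $\eps$: Proof of Proposition~\ref{prop:slow}}\label{sec:slow}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Fix $v$ and $\eta$, and let $\pi$ be the law of $(\sigma_v,\sigma_{T_v^-})$ under $\mu_{T_v}^\eta$, with marginals $\pi_1,\pi_2$. Given the second coordinate, every spin at $v$ has probability at least $\pmin$. Hence $\pi=\pmin\,\pi_1\otimes\pi_2+(1-\pmin)\pi'$ for a distribution $\pi'$ with the same marginals. If $g$ ignores $v$, then
\[
\E_\pi[g\mid\sigma_v]=\pmin\,\E_\pi g+(1-\pmin)\,\E_{\pi'}[g\mid\sigma_v].
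\]
By Jensen's inequality, the variance or entropy of this function is at most $1-\pmin$ times that of $g$. This is the first assertion.

For the second, let $d=4$, write the two spins as $\pm1$, and give each leaf two boundary children of each sign. The boundary edges then contribute a constant weight, so $\mu$ is the free Ising measure on $T$. Let $h$ be the height of $T$, let $N=4^h$, and let $f$ be the sum of the spins of the $N$ leaves. Each leaf has correlation $\gamma^h$ with the root, where $\gamma=\tanh(\beta/2)>1/2$. By Cauchy-Schwarz, $\Var(f)\ge N^2\gamma^{2h}$.

Now condition on $\sigma$ and on the open edges inside $T$. A component of these edges with $j$ leaves has exactly $2j$ monochromatic edges to $\partial T$. It is therefore recolored with probability $e^{-2\beta j}$, and in that case it contributes $j^2$ to $\Var(f\mid A)$. Since $j^2e^{-2\beta j}\le j$, we obtain from~\eqref{eq:P} that $\langle f,(I-P)f\rangle_\mu=\E[\Var(f\mid A)]\le N$. Thus $\GAP(P)\le(4\gamma^2)^{-h}=n^{-\Omega(1)}$. Finally, the mixing time of a reversible ergodic chain is at least $(\GAP(P)^{-1}-1)\log2$; see~\cite[Theorem~12.5]{LP}.
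\end{proof}

\end{document}
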